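\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[top=3cm,bottom=3cm,left=3.4cm,right=3.4cm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakS}{\mathfrak{S}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\trace}{trace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obser}[thm]{Observation}

\title[The symmetries of Iterated Matrix Multiplication]{A short determination of the symmetries of Iterated Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iterated Matrix Multiplication, stabilizer of a polynomial, linear preservers, Jacobian loci}
\subjclass[2020]{15A86; 68Q17, 14L35}

\begin{document}

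\begin{abstract}
We give a short, self-contained proof of Gesmundo's theorem that the linear symmetries of $\trace(X_n\cdots X_1)$ are generated by changes of bases, a cyclic shift and a reversal with transposition. The proof uses no Lie algebras. One coefficient of the polynomial along a line shows that a symmetry permutes the $n$ matrix spaces, and one matrix identity then determines the symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Write $Mat_q$ for the algebra of complex $q\times q$ matrices. The Iterated Matrix Multiplication polynomial is the form of degree $n$ on $Mat_q^{\oplus n}$ given by
\[
IMM^n_q(X_1,\dots,X_n)=\trace(X_n\cdots X_1).
\]
It is complete for algebraic branching programs, so it can replace the determinant in Geometric Complexity Theory, where a polynomial is studied through its stabilizer in the general linear group.

Gesmundo \cite[Sec.~2]{Ges} determined this stabilizer. For $n\geq3$ and $q\geq2$ it is $\calS_0\rtimes D_n$, where the identity component $\calS_0\simeq GL_q^{\times n}/\bbC^*$ acts by changes of bases and $D_n$ is dihedral of order $2n$. The purpose of this paper is to give a simpler proof of that theorem, including the description of $\calS_0$.

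The proof in \cite{Ges} first finds the Lie algebra of the stabilizer. It then bounds the normalizer of $\calS_0$ by means of outer automorphisms, marked Dynkin diagrams and a result of \cite{BGL}. Murthy, Nair and Saha \cite[Sec.~3 and App.~B]{MNS} gave a second derivation, in characteristic zero or sufficiently large. They work out the matrices of the Lie algebra explicitly, and use them to identify its invariant subspaces and the symmetries. The problem is easier for transformations that are assumed to act on each $X_\alpha$ separately, since it then reduces to the fact that automorphisms of $Mat_q$ are inner. For $n=3$ this case goes back to de Groote \cite{dG} (see also \cite[Prop.~5.1]{BI} and \cite{Bur}), and Huang and Tsai \cite[Thm.~3.1]{HT} give a short proof of it for all $n\geq 3$.

In Section 2 we show that every symmetry permutes the $n$ summands of $Mat_q^{\oplus n}$ (Prop.~\ref{prop: blocks}). This is the new step, and it replaces all of the Lie theory. We recover the summands from the $(n-2)$-nd Jacobian locus of the polynomial. That locus is studied for its own sake in \cite[Sec.~5]{Ges}, but we need neither its decomposition nor its dimension. The general idea of following linear spaces inside an invariant variety is classical: Dieudonn\'e \cite{Die} used it for the determinant.

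In Section 3 we deduce the theorem (Thm.~\ref{thm: stabilizer}). The reduction to an automorphism of $Mat_q$ is the one used in \cite{BI,HT}. We carry an unknown permutation through it, so that the dihedral group comes out of the same identity and needs no separate argument. We end by checking that the proof covers every pair $(n,q)$ for which the statement is true, and that it describes the symmetries over any field.

\subsection*{Notation}
Let $f:=IMM^n_q$ and $V:=Mat_q^{\oplus n}=A_1\oplus\cdots\oplus A_n$. We call the summands $A_\alpha$ the \emph{blocks}, and we read their indices modulo $n$. The symmetry group of $f$ is
\[
\calS:=\{g\in GL(V): f\circ g=f\},
\]
and $\calS_0$ is its identity component. (In \cite{Ges} the same group acts on the dual space.) Unless we say otherwise, $n\geq3$.

For $P=(P_1,\dots,P_n)\in GL_q^{\times n}$ and $X=(X_1,\dots,X_n)\in V$, put
\begin{align*}
\Phi(P)X&:=(P_2X_1P_1^{-1},\ P_3X_2P_2^{-1},\ \dots,\ P_1X_nP_n^{-1}),\\
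\rho X&:=(X_2,\dots,X_n,X_1),\\
\tau X&:=(X_n^T,\dots,X_1^T).
\end{align*}
All these maps lie in $\calS$. Let $G$ be the image of the homomorphism $\Phi$. If $\Phi(P)$ is the identity, then evaluation at $(I,\dots,I)$ shows that the $P_\alpha$ coincide, and their common value is central. Thus $G\simeq GL_q^{\times n}/\bbC^*$.

Let $D_n:=\langle\rho,\tau\rangle$. We have $\rho^n=\tau^2=1$ and $\tau\rho\tau=\rho^{-1}$, and $D_n$ induces on the blocks all $2n$ symmetries of an $n$-gon. Hence $D_n\simeq\bbZ_n\rtimes\bbZ_2$, and it acts faithfully on the set of blocks.

We will often use that the pairing $(B,C)\mapsto\trace(BC)$ on $Mat_q$ is non-degenerate. A non-empty set is \emph{irreducible} if, in the Zariski topology, each of its non-empty open subsets is dense in it. The only geometry we need is that non-empty open subsets of vector spaces are irreducible, and so are their images under regular maps.

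\section{The blocks and the $(n-2)$-nd Jacobian locus}

Consider the set of directions along which $f$ is affine:
\[
\calW:=\{v\in V:\ \deg_t f(X+tv)\leq1\ \text{ for all } X\in V\}.
\]
It contains every block, since $f$ is linear in each matrix. It is stable under every $g\in\calS$, since $f(X+t\,gv)=f(g^{-1}X+tv)$. By the formulas of Taylor and Euler, $\calW$ is the $(n-2)$-nd Jacobian locus, that is, the common zero set of the derivatives of $f$ of order $n-2$. We will only use the definition above.

\begin{lemma}\label{lemma: invertible}
Let $Y\subseteq\calW$ be an irreducible set containing a point $v$ with $v_\alpha$ invertible. Then $Y\subseteq A_\alpha$.
\end{lemma}

\begin{proof}
Such points $v$ are dense in $Y$, so it is enough to show that each of them lies in $A_\alpha$. Let $\beta\neq\alpha$ and choose a third index $\gamma$. Take $X_\alpha=X_\beta=0$, let $X_\gamma=B$ be arbitrary, and set the remaining matrices of $X$ equal to $I$. In $f(X+tv)$ the factors in positions $\alpha$ and $\beta$ are $tv_\alpha$ and $tv_\beta$. Hence the coefficient of $t^2$ is
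\[
\trace(Bv_\alpha v_\beta)\qquad\text{or}\qquad\trace(Bv_\beta v_\alpha),
\]
according to the cyclic order of $\alpha,\beta,\gamma$. It vanishes for all $B$, and $v_\alpha$ is invertible, so $v_\beta=0$.
\end{proof}

\begin{prop}\label{prop: blocks}
Every $g\in\calS$ permutes the blocks.
\end{prop}

\begin{proof}
Let $L:=gA_\alpha\subseteq\calW$. The set $g^{-1}(G\cdot L)$ lies in $\calW$ and contains $A_\alpha$. It is irreducible, being an image of $GL_q^{\times n}\times L$. By Lemma \ref{lemma: invertible} it equals $A_\alpha$, which means that $G\cdot L=L$.

Choose $\beta$ such that the projection of $L$ to $A_\beta=Mat_q$ is non-zero. Since $L$ is $G$-stable, this projection is a subspace closed under left and right multiplication by invertible matrices. These span $Mat_q$, so the projection is a non-zero two-sided ideal, hence all of $Mat_q$. In particular it contains $I$. Lemma \ref{lemma: invertible} now gives $L\subseteq A_\beta$, and the two spaces have the same dimension.
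\end{proof}

\section{The stabilizer of $IMM^n_q$}

We need the Skolem--Noether theorem for $Mat_q$. For completeness we include its well-known short proof (see e.g.\ \cite{Sem}).

\begin{lemma}\label{lemma: inner}
Every algebra automorphism $\psi$ of $Mat_q$ has the form $\psi(B)=RBR^{-1}$ with $R\in GL_q$.
\end{lemma}

\begin{proof}
Let $e$ be the first standard column vector, and choose $w$ with $\psi(ee^T)w\neq0$. Define $R$ by $Ru:=\psi(ue^T)w$. Then $Re\neq0$ and $RB=\psi(B)R$ for all $B$. So $\ker R$ is a proper subspace stable under all matrices, and is therefore zero.
\end{proof}

\begin{thm}[Gesmundo]\label{thm: stabilizer}
Let $n\geq3$ and $q\geq2$. Then
\[
\calS=\calS_0\rtimes D_n\qquad\text{and}\qquad\calS_0=G\simeq GL_q^{\times n}/\bbC^*.
\]
\end{thm}

\begin{proof}
Let $g\in\calS$. We first show that $g\in G\cdot D_n$. For this we may multiply $g$ by elements of $G$ on the left and of $D_n$ on the right. By Proposition \ref{prop: blocks},
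\[
gX=\bigl(\phi_1(X_{\sigma(1)}),\dots,\phi_n(X_{\sigma(n)})\bigr)
\]
for some permutation $\sigma\in\frakS_n$ and linear bijections $\phi_\alpha$ of $Mat_q$. Right multiplication by $\rho$ changes $\sigma(\alpha)$ to $\sigma(\alpha)+1$, and right multiplication by $\rho\tau$ changes it to $n-\sigma(\alpha)$. So we may assume that $\sigma(n)=n$ and $\sigma(1)<\sigma(2)$.

Let $\psi$ be the linear bijection of $Mat_q$ such that $\trace(\phi_n(B)\psi(C))=\trace(BC)$ for all $B,C$. Then $f(X)=\trace\bigl(\phi_n(X_n)\,\psi(X_{n-1}\cdots X_1)\bigr)$. This equals $f(gX)$, and $\phi_n(X_n)$ is arbitrary, so
\begin{equation}\label{eq: key}
\psi(X_{n-1}\cdots X_1)=\phi_{n-1}(X_{\sigma(n-1)})\cdots\phi_1(X_{\sigma(1)}).
\end{equation}
In each substitution into \eqref{eq: key} below, the matrices not mentioned are set equal to $I$.

Given $\alpha<n$, choose another index $\beta<n$ and substitute $X_{\sigma(\beta)}=\psi^{-1}(I)$. This exhibits $\phi_\alpha(I)$ as a factor of $I$, so $\phi_\alpha(I)$ is invertible. Replace $g$ by $\Phi(P)g$, where $P_1=I$ and $P_{\alpha+1}=P_\alpha\phi_\alpha(I)^{-1}$ for $\alpha<n$. The permutation $\sigma$ is unchanged, \eqref{eq: key} holds for the new $\phi_\alpha$ and $\psi$, and now
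\[
\phi_1(I)=\dots=\phi_{n-1}(I)=I.
\]

Substituting $X_{\sigma(\alpha)}=B$ gives $\phi_\alpha=\psi$ for every $\alpha<n$. Substituting $X_{\sigma(2)}=B$ and $X_{\sigma(1)}=C$ then gives $\psi(BC)=\psi(B)\psi(C)$. By Lemma \ref{lemma: inner}, $\psi$ is conjugation by some $R\in GL_q$. It therefore preserves the trace pairing, and its definition shows that $\phi_n=\psi$ as well. Applying $\psi^{-1}$ to \eqref{eq: key} leaves
\[
X_{n-1}\cdots X_1=X_{\sigma(n-1)}\cdots X_{\sigma(1)}.
\]
If $\sigma$ reversed the order of two indices, this would give $BC=CB$ for all $B,C$, which is false for $q\geq2$. Hence $\sigma$ is the identity and $g=\Phi(R,\dots,R)$. This proves $\calS=G\cdot D_n$.

Finally, consider the action of $\calS$ on the set of blocks. It is trivial on $G$ and faithful on $D_n$, so its kernel is $G$ and $\calS=G\rtimes D_n$. The kernel is closed and of finite index. It is also connected, as an image of $GL_q^{\times n}$. Therefore $G=\calS_0$.
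\end{proof}

The hypotheses on $n$ and $q$ are left implicit in \cite{Ges}. The remaining cases show that nothing is lost by imposing them.

\subsection*{Case $n\leq2$}
For $n=1$, $f$ is a non-zero linear form, whose stabilizer is connected. For $n=2$, $f$ is a non-degenerate quadratic form, whose stabilizer $O(2q^2)$ has two components. In neither case are there $2n$ components, so the statement fails.

\subsection*{Case $q=1$, $n\geq 3$}
Here $f=x_1\cdots x_n$, and Proposition \ref{prop: blocks} gives $\calS\simeq(\bbC^*)^{n-1}\rtimes\frakS_n$, with $\calS_0=G\simeq(\bbC^*)^{n-1}$. So the statement holds for $n=3$, where $\frakS_3=D_3$, and fails for $n\geq4$.

\begin{obser}
For $n\geq3$ and $q\geq2$, the equality $\calS=G\rtimes D_n$ holds over every field $K$, with $f\circ g=f$ read as an identity of polynomials. Indeed, the proofs of Lemma \ref{lemma: invertible} and Proposition \ref{prop: blocks} are valid over the algebraic closure of $K$, so a symmetry defined over $K$ permutes the blocks. The proofs of Lemma \ref{lemma: inner} and Theorem \ref{thm: stabilizer}, apart from the final identification of the identity component, use only linear algebra over $K$.
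\end{obser}

\end{document}
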